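\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\wto}{\rightharpoonup}

\title{Barycenters, buildings, and weak topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete CAT(0) space carries two analogues of the weak topology of a Hilbert space, one defined by weakly convergent sequences and one by closed convex sets. Lytchak and Petrunin asked for their separation properties on the space $L^2(\Omega,X)$ of square-integrable maps. For non-atomic $\Omega$ we show that either topology is Hausdorff if and only if $X$ is flat. When $X$ is locally compact and geodesically complete, two maps can be separated exactly when they differ in the Euclidean factor of $X$. We also determine all Euclidean buildings whose weak topology is Hausdorff.
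\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a Hadamard space, i.e.\ a complete CAT(0) space. Following Jost \cite{Jos94}, a bounded sequence in $X$ \emph{converges weakly} to $x$ if its projections to every segment starting at $x$ converge to $x$. This notion replaces compactness in the study of harmonic maps, gradient flows, and fixed points (see e.g.\ \cite{Bac23,KP08}). The subsets that are closed under weak limits of sequences are the closed sets of the \emph{weak topology} \cite{LP23}. Monod's \emph{coconvex topology} \cite{Mon06} is the coarsest topology in which all metrically closed convex sets are closed. It is coarser than the weak topology.

Neither topology has to be Hausdorff. For the coconvex topology this was shown by Kell \cite{Kel14}. Lytchak and Petrunin showed that the coconvex topology also fails to be Hausdorff on irreducible symmetric spaces of higher rank, and they constructed a two-dimensional complex whose weak topology is not Hausdorff \cite[Proposition 1.3]{LP23}. They also proved that weak convergence of bounded nets comes from a topology exactly when the weak topology is Hausdorff on balls \cite[Theorem 1.4]{LP23} (also see \cite{MBW22}).

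This leaves open what happens for the non-locally compact spaces that occur in applications. Most of them are related to the space $L^2(\Omega,X)$ of square-integrable maps from a probability space $\Omega$ to a locally compact Hadamard space $X$, and \cite[Problem 1.8]{LP23} asks for the separation properties of both topologies on this space. In this article we solve this problem. We say that $X$ is \emph{flat} if it is isometric to a convex subset of a Hilbert space.

\begin{maintheorem}\label{main_flat}
Let $\Omega$ be a non-atomic probability space and $X$ a Hadamard space. If $X$ is flat, then the weak and the coconvex topology on $L^2(\Omega,X)$ are Hausdorff. Otherwise neither of them is Hausdorff on any ball of positive radius.
\end{maintheorem}

Suppose now that $X$ is locally compact and geodesically complete. Then $X=\R^k\times Y$, where $Y$ has no Euclidean factor \cite[Theorem II.6.15]{BH99}, and we can say precisely which points can be separated.

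\begin{maintheorem}\label{main_separation}
Let $\Omega$ be non-atomic and let $X=\R^k\times Y$ be as above. For $f,g\in L^2(\Omega,X)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $f$ and $g$ have disjoint neighborhoods in the weak topology;
\item $f$ and $g$ have disjoint neighborhoods in the coconvex topology;
\item the components of $f$ and $g$ in $L^2(\Omega,\R^k)$ are different.
\end{enumerate}
\end{maintheorem}

So, if $X$ is a symmetric space of non-compact type or a thick locally finite affine building, then any two non-empty weakly open subsets of $L^2(\Omega,X)$ intersect. Atoms of $\Omega$ are dealt with in Remark \ref{rem_atoms}.

Both theorems rest on the fact that a barycenter computed in stages depends on the stages. This is well known in the theory of martingales in curved spaces, see \cite{EM91,Stu02}. We show that two such iterated barycenters can never be separated in $L^2(\Omega,X)$, and that the pairs arising in this way are dense in $Y\times Y$.

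Euclidean buildings are a second source of non-locally compact Hadamard spaces; they include the spaces of norms of Goldman and Iwahori \cite{GI63} and the asymptotic cones of symmetric spaces \cite{KL97}. We call an irreducible Euclidean building \emph{semi-finite} if it is the cone over a generalized quadrangle or a simplicial building of type $\widetilde C_2$, and exactly one of its two classes of edge directions contains an edge that lies in infinitely many chambers. Up to duality, such a building has a link that is an infinite thick generalized quadrangle with finite lines. The existence of these quadrangles is a classical question of Tits (see \cite{VM98}); our results do not depend on the answer.

\begin{maintheorem}\label{main_buildings}
The weak topology of a complete Euclidean building is Hausdorff if and only if each of its irreducible factors of dimension at least two is locally compact or semi-finite. In all other cases there is a ball on which neither the weak nor the coconvex topology is Hausdorff.
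\end{maintheorem}

In Section \ref{sec_examples} we make Theorem \ref{main_buildings} explicit for spaces of norms. We also show there that the Hausdorff property of manifolds of pinched negative curvature \cite[Proposition 1.5]{LP23} does not extend to infinite dimensions.

\subsection*{Conventions}
We use standard facts on CAT(0) spaces from \cite{BH99} without further comment. Balls are closed, and $\partial X$ is the boundary at infinity. A space is geodesically complete if every segment extends to a line. We write $x_n\wto x$ for weak convergence. References to \cite{LP23} and \cite{KW14} follow the numbering of the arXiv versions.

\section{Weak convergence and inseparable points}\label{sec_weak}

Let $X$ be a Hadamard space. In this section we collect criteria for weak convergence and for the failure of the Hausdorff property. The first one is well known.

\begin{lemma}\label{lem_criterion}
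A bounded sequence $(x_n)$ converges weakly to $x$ if and only if
\[
\liminf_{n\to\infty}\big(d(x_n,y)^2-d(x_n,x)^2\big)\geq 0\qquad\text{for all }y\in X .
\]
\end{lemma}

\begin{proof}
Let $p_n$ be the projection of $x_n$ to $[x,y]$. If $p_n\to x$, the inequality follows from $d(x_n,y)\geq d(x_n,p_n)\geq d(x_n,x)-d(x,p_n)$. Otherwise a subsequence of $(p_n)$ converges to some $p\neq x$. Since $d(x_n,x)^2\geq d(x_n,p_n)^2+d(p_n,x)^2$, the inequality then fails with $p$ in place of $y$.
\end{proof}

It follows that weak convergence in a product is weak convergence in both factors. In particular, the projections of a product and the inclusions of its fibers are continuous for the weak topologies.

\begin{lemma}\label{lem_star}
Suppose that $d(x,x_i)=r$ for all $i$. Let $0<\delta\leq r$ and let $m_i\in[x,x_i]$ be the point at distance $\delta$ from $x$. If $d(m_i,m_j)\to2\delta$ as $i,j\to\infty$ with $i\neq j$, then $x_i\wto x$.
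\end{lemma}

\begin{proof}
Convexity of the metric gives $d(x_i,x_j)\geq\frac r\delta\, d(m_i,m_j)\to2r$. So a ball of radius less than $r$ contains $x_i$ for only finitely many $i$, and Lemma \ref{lem_criterion} applies.
\end{proof}

\begin{definition}
Two points $x,x'$ of a subset $B\subseteq X$ are \emph{inseparable in $B$} if $U\cap U'\cap B\neq\emptyset$ for all weakly open sets $U\ni x$ and $U'\ni x'$.
\end{definition}

If $B$ contains two distinct inseparable points, then neither of the two topologies is Hausdorff on $B$. The next lemma isolates the argument used for the example in \cite[Proposition 1.3]{LP23}.

\begin{lemma}\label{lem_double}
Let $x,x',y_i,z_{ij}$ be points of a ball $B$. Suppose that $z_{ij}\wto y_i$ as $j\to\infty$, that $y_i\wto x$, and that $z_{i,j(i)}\wto x'$ for every choice of indices $j(i)>i$. Then $x$ and $x'$ are inseparable in $B$.
\end{lemma}

\begin{proof}
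Let $U\ni x$ and $U'\ni x'$ be weakly open. For large $i$ we have $y_i\in U$, so we may choose $j(i)>i$ with $z_{i,j(i)}\in U$. These points eventually lie in $U'$.
\end{proof}

\section{Iterated barycenters}\label{sec_barycenters}

In this section we attach to a Hadamard space $X$ a relation that records how barycenters depend on the order of averaging. We show that it is trivial only for flat spaces, and that it is as large as possible for the spaces $Y$ in Theorem \ref{main_separation}.

Let $A$ be a finite probability space with weights $p_a$. The \emph{barycenter} of a map $z\colon A\to X$ is the unique minimizer of $y\mapsto\sum_ap_a\,d(z(a),y)^2$. It depends continuously on $z$. For two points it is the corresponding point of the segment between them.

\begin{definition}
An \emph{array} in $X$ is a map $z\colon A_1\times\cdots\times A_k\to X$ on a product of finite probability spaces. A set of \emph{cuts} is a subset $S\subseteq\{0,\ldots,k\}$ containing $0$ and $k$. For $s\in S$ we define $z^S_s\colon A_1\times\cdots\times A_s\to X$ by descending induction. We set $z^S_k=z$ and, for consecutive elements $s<s'$ of $S$, we let $z_s^S(a)$ be the barycenter of
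\[
z^S_{s'}(a,\cdot)\colon A_{s+1}\times\cdots\times A_{s'}\longrightarrow X .
\]
The point $\beta_S(z)=z_0^S$ is an \emph{iterated barycenter} of $z$. We write $\calR_0\subseteq X\times X$ for the set of all pairs $\big(\beta_S(z),\beta_{S'}(z)\big)$, and $\calR$ for its closure.
\end{definition}

\begin{example}\label{ex_three}
Let $a,b,q\in X$, let $m$ be the midpoint of $[a,b]$, and let $0<t<1$. Take $A_1=A_2=\{0,1\}$ with weights $(1-t,t)$ and $(\frac12,\frac12)$, and set $z(0,0)=a$, $z(0,1)=b$, and $z(1,\cdot)=q$. The cuts $\{0,1,2\}$ give the point of $[m,q]$ at distance $t\,d(m,q)$ from $m$. The cuts $\{0,2\}$ give the barycenter of $a,b,q$ with weights $\frac{1-t}2,\frac{1-t}2,t$.
\end{example}

\begin{remark}\label{rem_common}
Finitely many pairs in $\calR_0$ can be represented by arrays with the same domain and the same two sets of cuts. Indeed, we concatenate the domains, keep the given cuts within each of them, and let each array depend only on its own variables.
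\end{remark}

\begin{lemma}\label{lem_convex}
The set $\calR$ is a closed convex symmetric subset of $X\times X$ that contains the diagonal.
\end{lemma}

\begin{proof}
Only convexity needs an argument. Represent two pairs in $\calR_0$ by arrays $z_0,z_1$ as in Remark \ref{rem_common}. Add a new first factor $\{0,1\}$ with weights $(1-t,t)$, followed by a cut in both sets, and put $z(i,a)=z_i(a)$. The resulting pair is the point at time $t$ on the segment between the two given pairs.
\end{proof}

\begin{proposition}\label{prop_flat}
If $\calR_0$ is the diagonal, then $X$ is flat.
\end{proposition}

\begin{proof}
We keep the notation of Example \ref{ex_three}. Let $\gamma\colon[0,1]\to X$ be the segment from $m$ to $q$, let $r=d(m,q)$, and consider the convex function
\[
\varphi(s)=\tfrac12d(a,\gamma(s))^2+\tfrac12d(b,\gamma(s))^2 .
\]
By assumption, $s\mapsto(1-t)\varphi(s)+t(1-s)^2r^2$ is minimal at $s=t$. Hence $\varphi'(t)=2tr^2$ wherever $\varphi$ is differentiable, and $\varphi(1)-\varphi(0)=r^2$. This means that
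\[
\tfrac12d(a,q)^2+\tfrac12d(b,q)^2-d(m,q)^2=\tfrac14d(a,b)^2\qquad\text{for all }a,b,q\in X .
\]
The right-hand side does not depend on $q$. So, for a base point $o$, the kernel
\[
\langle x,y\rangle=\tfrac12\big(d(x,o)^2+d(y,o)^2-d(x,y)^2\big)
\]
is affine along segments in each variable.

We check that it is positive semidefinite. Let $x_i\in X$ and $c_i\in\R$. Since $\langle o,\cdot\rangle=0$, we may add the point $o$ and rescale so that the positive coefficients sum to $1$ and the negative ones to $-1$. Taking successive points on segments, we find $u,v\in X$ with $\sum_ic_i\langle x_i,\cdot\rangle=\langle u,\cdot\rangle-\langle v,\cdot\rangle$. Then $\sum_{i,j}c_ic_j\langle x_i,x_j\rangle=d(u,v)^2\geq0$. Therefore $X$ embeds isometrically into a Hilbert space. The image is convex, because $X$ is geodesic.
\end{proof}

The following result is the main step towards Theorem \ref{main_separation}. The set $\Xi$ in its proof is an involutive subset of the boundary, a notion familiar from Eberlein's work on rank rigidity (see \cite{Ebe96}).

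\begin{theorem}\label{thm_dense}
Let $Y$ be a locally compact and geodesically complete Hadamard space without Euclidean factor. Then $\calR=Y\times Y$.
\end{theorem}

\begin{proof}
Balls in $Y$ are compact by the Hopf--Rinow theorem. We will use the following observation three times.
\begin{enumerate}
\item[($*$)] Let $c$ be the projection of a point $p$ to a closed convex set $C\not\ni p$, and let $\rho$ be a ray from $c$ through $p$. Then $c$ is the projection of every $\rho(t)$, and the Busemann function of $\rho$ attains its minimum over $C$ at $c$.
\end{enumerate}
Indeed, $\rho$ makes an angle of at least $\pi/2$ with every segment $[c,y]$ in $C$, so $d(\rho(t),y)\geq t$.

For $x\in Y$ the set $\calR(x)=\{x'\mid(x,x')\in\calR\}$ is closed and convex and contains $x$.

\smallskip
\emph{Claim 1:} The set $\Xi=\partial\calR(x)$ does not depend on $x$. If one end of a line lies in $\Xi$, then so does the other.

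Let $\rho$ be a ray in $\calR(x)$, and let $\rho'$ be the asymptotic ray starting at a point $y$. The closed convex set $\calR$ contains the ray $(x,\rho(t))$ and the point $(y,y)$. Hence it contains the asymptotic ray $(y,\rho'(t))$. This proves the first assertion. Now let $\gamma$ be a line with $\gamma(+\infty)\in\Xi$. For $t\geq0$ we have $\gamma(0)\in\calR(\gamma(-t))$, and so $\gamma(-t)\in\calR(\gamma(0))$ by symmetry. Thus $\gamma(-\infty)\in\Xi$.

\smallskip
Assume that $C=\calR(x_0)$ is not all of $Y$ for some $x_0$. Choose $p\notin C$ with projection $c\in C$, and extend $[c,p]$ to a line $\ell$. Let $b_+$ be a Busemann function for the end of $\ell$ beyond $p$, and $b_-$ one for the other end.

\smallskip
\emph{Claim 2:} Both $b_+$ and $b_-$ are bounded below on every ray that ends in $\Xi$.

Let $\xi\in\Xi$. For each of the two functions it suffices to consider one ray ending at $\xi$. The ray from $c$ to $\xi$ lies in $C$, so $b_+$ is bounded below on it by ($*$). Now let $\sigma$ be the ray from $p$ to $\xi$, and extend it to a line. By Claim 1 both ends of this line lie in $\partial C$. So the convex function $d(\cdot,C)$ is bounded on the line, and therefore constant. This gives $d(\sigma(s),c)\geq d(p,C)=d(p,c)$ for all $s$. In other words, $p$ is the projection of $c$ to $\sigma$. By ($*$), applied to the convex set $\sigma$, the function $b_-$ is bounded below on $\sigma$.

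\smallskip
From here on the two signs play symmetric roles. Let $P$ be the union of all lines parallel to $\ell$. It is closed and convex and splits off a line, so $P\neq Y$. By ($*$) there is a ray $q(t)$ starting at a point $o\in P$ such that $o$ is the projection of every $q(t)$ to $P$. We normalize $b_\pm(o)=0$. The convex function $D=b_++b_-$ is non-negative and vanishes exactly on $P$. Hence $\kappa=D(q(1))$ is positive and $D(q(t))\geq\kappa t$ for $t\geq1$. After possibly exchanging the signs, we have $b_+(q(t))\geq\kappa t/2$ for an unbounded set of $t\geq1$.

\smallskip
\emph{Claim 3:} For each such $t$ there is a point $x\in\calR(o)$ with $d(o,x)\leq t/3$ and $b_-(x)\leq-\kappa t/6$.

Write $q=q(t)$ and $h=b_+(q)>0$. For $T>h$ let $a_+$ and $a_-$ be the points at distance $T$ from $o$ on the line through $o$ parallel to $\ell$, labelled so that $b_\pm(a_\pm)=-T$. Busemann functions are $1$-Lipschitz, so
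\begin{equation}\label{eq_busemann}
d(y,a_\pm)\geq T+b_\pm(y)\qquad\text{for all }y\in Y .
\end{equation}
Let $y_T$ be the barycenter of $q,a_+,a_-$ with equal weights. Let $m$ be the midpoint of $[q,a_+]$, and let $x_T\in[m,a_-]$ be the point with $d(x_T,a_-)=\frac23d(m,a_-)$. By Example \ref{ex_three} we have $(y_T,x_T)\in\calR$.

We first show that $y_T\to o$ as $T\to\infty$. Comparing $y_T$ with $o$ and using \eqref{eq_busemann}, we get
\[
2T^2+t^2\geq d(y_T,a_+)^2+d(y_T,a_-)^2+d(y_T,q)^2\geq\tfrac12\big(2T+D(y_T)\big)^2+d(y_T,q)^2 .
\]
Hence $2T\,D(y_T)+d(y_T,q)^2\leq t^2$. So $y_T$ stays bounded, and each of its limit points lies in $P$ within distance $t$ of $q$. The only such point is $o$.

We now turn to $x_T$. With $o$ in place of $q$, its construction returns the point $o$. Convexity of the metric therefore gives $d(o,x_T)\leq\frac23\cdot\frac t2=\frac t3$. The CAT(0) inequality and \eqref{eq_busemann} yield
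\[
d(o,m)^2\leq\tfrac12t^2+\tfrac12T^2-\tfrac14(T+h)^2\leq\tfrac14(T-h)^2+\tfrac12t^2 .
\]
So $d(o,m)\leq\frac12(T-h)+\varepsilon_T$ with $\varepsilon_T\to0$. Using \eqref{eq_busemann} once more, we find
\[
b_-(x_T)\leq d(x_T,a_-)-T\leq\tfrac23\big(d(m,o)+T\big)-T\leq-\tfrac h3+\varepsilon_T .
\]
Since $\calR$ is closed, any limit point $x$ of $x_T$ has the required properties.

\smallskip
The points $x$ from Claim 3 satisfy $d(o,x)\geq\kappa t/6$. As $t\to\infty$, a subsequence of the segments $[o,x]$ thus converges to a ray $\sigma$ in $\calR(o)$. Convexity of $b_-$ gives $b_-(\sigma(s))\leq-\kappa s/2$ for all $s\geq0$. This contradicts Claim 2.
\end{proof}

\section{Spaces of square-integrable maps}\label{sec_L2}

We now prove Theorems \ref{main_flat} and \ref{main_separation}. Let $\Omega$ be a non-atomic probability space and $X$ a Hadamard space. The space $\calL=L^2(\Omega,X)$ consists of the measurable maps $\Omega\to X$ with separable range whose distance to a constant map is square-integrable, up to null sets. It is a Hadamard space for the metric $d(f,g)^2=\int_\Omega d(f(\omega),g(\omega))^2\,d\omega$, and the maps with finitely many values are dense (see e.g.\ \cite{Mon06,Stu02}). Barycenters in $\calL$ are computed pointwise, since the pointwise barycenter minimizes the integrand.

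The link with Section \ref{sec_barycenters} is a non-linear form of the classical fact that rapidly oscillating functions converge weakly to their mean.

\begin{proposition}\label{prop_oscillation}
Let $z\colon A_1\times\cdots\times A_k\to\calL$ be an array and let $S,S'$ be sets of cuts. Let $U\ni\beta_S(z)$ and $U'\ni\beta_{S'}(z)$ be weakly open. Then $U\cap U'$ contains a map whose value at almost every $\omega$ is one of the points $z(a)(\omega)$.
\end{proposition}

\begin{proof}
Since $\Omega$ is non-atomic, it carries independent random variables $u_1,u_2,\ldots$ that are uniformly distributed in $[0,1]$. Choose measure-preserving maps $\alpha_l\colon[0,1]\to A_l$. For $s\in S$ and $n_1<\cdots<n_s$ we define $f^S_{n_1,\ldots,n_s}\in\calL$ by
\[
f^S_{n_1,\ldots,n_s}(\omega)=z^S_s\big(\alpha_1(u_{n_1}(\omega)),\ldots,\alpha_s(u_{n_s}(\omega))\big)(\omega) .
\]
For $s=0$ this is $\beta_S(z)$. For $s=k$ it does not depend on $S$ and takes values as in the statement.

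\smallskip
\emph{Claim:} Let $s<s'$ be consecutive in $S$ and suppose that $f^S_{n_1,\ldots,n_s}\in U$. Then there is a threshold $N$ such that $f^S_{n_1,\ldots,n_{s'}}\in U$ whenever $N\leq n_{s+1}<\cdots<n_{s'}$.

For $b\in A_{s+1}\times\cdots\times A_{s'}$, of weight $p_b$, put
\[
w_b(\omega)=z^S_{s'}\big(\alpha_1(u_{n_1}(\omega)),\ldots,\alpha_s(u_{n_s}(\omega)),b\big)(\omega) .
\]
The barycenter of the $w_b$ is $f^S_{n_1,\ldots,n_s}$. The map $f^S_{n_1,\ldots,n_{s'}}$ agrees with $w_b$ on the event $G_b$ that $(\alpha_l(u_{n_l}))_{s<l\leq s'}=b$. This event has probability $p_b$.

For $\psi\in L^1(\Omega)$ we have $\int_{G_b}\psi\to p_b\int_\Omega\psi$ as $n_{s+1}\to\infty$, uniformly in the later indices. To see this, replace $\psi$ by its conditional expectation given all the $u_n$, and approximate this in $L^1$ by a function of $u_1,\ldots,u_M$. Such a function is independent of $G_b$ once $n_{s+1}>M$. Consequently, for every $g\in\calL$,
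\[
d\big(f^S_{n_1,\ldots,n_{s'}},g\big)^2=\sum_b\int_{G_b}d\big(w_b(\omega),g(\omega)\big)^2\,d\omega\longrightarrow\sum_bp_b\,d(w_b,g)^2 .
\]
The limit is minimal for $g=f^S_{n_1,\ldots,n_s}$. By Lemma \ref{lem_criterion}, the maps $f^S_{n_1,\ldots,n_{s'}}$ converge weakly to $f^S_{n_1,\ldots,n_s}$ along any sequence of tuples with $n_{s+1}\to\infty$. As the complement of $U$ is weakly closed, the claim follows.

\smallskip
The claim holds equally for $S'$ and $U'$. We now choose $n_1<\cdots<n_k$ one after the other. If $s\in S$, we take $n_{s+1}$ above the threshold for $f^S_{n_1,\ldots,n_s}$ and $U$. If $s\in S'$, we take it also above the threshold for $f^{S'}_{n_1,\ldots,n_s}$ and $U'$. By induction, $f^S_{n_1,\ldots,n_s}\in U$ for all $s\in S$, and likewise for $S'$ and $U'$. For $s=k$ we obtain the desired map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_flat}]
If $X$ is flat, then $\calL$ is a closed convex subset of a Hilbert space. Its points are separated by open half-spaces, which are open in both topologies.

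Otherwise Proposition \ref{prop_flat} provides an array $z$ in $X$ with $\beta_S(z)\neq\beta_{S'}(z)$. Let $B\subseteq\calL$ be the ball of radius $r>0$ around $f$. Choose $E\subseteq\Omega$ of positive measure with
\[
\int_E\max_ad\big(f(\omega),z(a)\big)^2\,d\omega\leq r^2 .
\]
Let $\tilde z(a)\in\calL$ be equal to $z(a)$ on $E$ and to $f$ elsewhere. The points $\beta_S(\tilde z)$ and $\beta_{S'}(\tilde z)$ lie in $B$ and differ on $E$. The map given by Proposition \ref{prop_oscillation} lies in $B$ as well, so they are inseparable in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_separation}]
We have $\calL=L^2(\Omega,\R^k)\times L^2(\Omega,Y)$. Preimages of half-spaces in the first factor show that (iii) implies (ii), and (ii) implies (i). The inclusion of a fiber is weakly continuous. So for the remaining implication it suffices to show that any two non-empty weakly open sets $U,U'\subseteq L^2(\Omega,Y)$ intersect.

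Both sets are metrically open. Hence they contain maps $f\in U$ and $g\in U'$ that are constant on the parts of a finite partition $\Omega=E_1\sqcup\cdots\sqcup E_r$. By Theorem \ref{thm_dense} we may perturb their values so that the pair of values on each $E_i$ lies in $\calR_0$. Represent these pairs by arrays $z_1,\ldots,z_r$ with common cuts $S,S'$ as in Remark \ref{rem_common}, and let $z(a)$ be the map with value $z_i(a)$ on $E_i$. Then $\beta_S(z)=f$ and $\beta_{S'}(z)=g$, and Proposition \ref{prop_oscillation} applies.
\end{proof}

\begin{remark}[Atoms]\label{rem_atoms}
Let $\Omega$ be arbitrary, with non-atomic part $\Omega_c$, and let $X$ be locally compact. The weak topology of $X$ is then its metric topology \cite[Section 3]{LP23}. Evaluation at an atom and restriction to $\Omega_c$ are projections onto factors of $L^2(\Omega,X)$. Hence two maps have disjoint weak neighborhoods if and only if they differ at an atom or their restrictions to $\Omega_c$ have disjoint weak neighborhoods.

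On a bounded set, two maps that differ at an atom are also separated in the coconvex topology. Indeed, the set of values at this atom is covered by finitely many small balls, and their preimages are closed and convex.
\end{remark}

\section{Euclidean buildings}\label{sec_buildings}

This section is devoted to Theorem \ref{main_buildings}. The role of the oscillations is now played by walls along which the building branches infinitely often.

\subsection{Essentials of buildings}
We use complete Euclidean buildings in the sense of Kleiner and Leeb \cite[Section 4]{KL97}, so all maximal flats are apartments. Such a building is a product of a Euclidean space and of \emph{irreducible} buildings, i.e.\ buildings whose boundary is a thick irreducible spherical building \cite[Sections 4.3 and 4.9]{KL97}. The factors of dimension one are trees.

Let $X$ be irreducible of dimension $n\geq2$ with finite Weyl group $W$. A \emph{wall} is a hyperplane $H$ in an apartment that is parallel to a mirror of $W$. The walls parallel to $H$ form a closed convex subset $H\times T_H$, where $T_H$ is a tree without leaves in which $H$ corresponds to a point $h$ \cite[Section 4.8]{KL97}. The apartments containing $H$ are the sets $H\times\ell$ for the lines $\ell\ni h$. The wall is \emph{thick} if $h$ is a branch point. A point of $X$ is \emph{thick} if all walls through it are thick. By \cite[Proposition 4.21]{KW14}, exactly one of the following holds:
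\begin{enumerate}[(I)]
\item $X$ is the Euclidean cone over a thick spherical building;
\item $X$ is a thick simplicial affine building;
\item the thick points are dense in every apartment.
\end{enumerate}
In cases (I) and (II) the space $X$ is a polyhedral complex, and any two cells lie in a common apartment. The thick walls are those that are unions of panels. For such a wall $H$, the valence of $T_H$ at $h$ equals the \emph{thickness} of each panel in $H$, i.e.\ the number of chambers containing it. We refer the reader to \cite{AB08} for these combinatorial facts.

\begin{definition}
A wall $H$ is \emph{fat} if we are in case (III), or if $T_H$ has infinite valence at $h$.
\end{definition}

\begin{lemma}\label{lem_fat}
\begin{enumerate}[(i)]
\item Let $H$ be fat and let $\ell_-\subseteq T_H$ be a ray from $h$. Then there are rays $\rho_i$ from $h$ that meet $\ell_-$ only in $h$, such that the length of $\rho_i\cap\rho_j$ tends to $0$ as $i,j\to\infty$ with $i\neq j$.
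\item A wall that shares a non-empty relatively open subset with a fat wall is fat.
\item The building $X$ is locally compact if and only if it has no fat wall.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ has infinite valence, we choose the $\rho_i$ in distinct directions. In case (III) we extend $\ell_-$ to a line $\ell$. The branch points are dense in $\ell$, so we can let $\rho_i$ leave $\ell\setminus\ell_-$ at distances from $h$ that strictly decrease to $0$. This proves (i). Statement (ii) is trivial in case (III), and otherwise the two walls share a panel. If there is a fat wall, then (i) gives a bounded sequence without convergent subsequence. If there is none, then we are in case (I) or (II) and all panels have finite thickness. Then all links are finite and $X$ is locally compact.
\end{proof}

\subsection{Oblique walls}
Two walls of an apartment are \emph{oblique} if they are neither parallel nor orthogonal.

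\begin{proposition}\label{prop_oblique}
If an apartment $A$ contains oblique fat walls $H$ and $H'$, then some ball of $X$ contains two distinct points that are inseparable in it.
\end{proposition}

\begin{proof}
Write $A=H\times\R$ with $H=H\times\{0\}$. The wall $H'$ has a unit normal $\nu=(v,c)$ with $v\neq0$ and $c>0$. Choose $x\in H$ such that $y=(x,1)$ lies on $H'$, and let $A'\subseteq A$ be the closed half-space with boundary $H'$ and outer normal $\nu$. Then $x$ lies in the interior of $A'$. We fix $r>0$ and $0<\delta<1$ so small that $x'=x+rv$ satisfies $\{x'\}\times[0,\delta]\subseteq A'$, and we put
\[
z=y+r\nu=(x',1+rc) .
\]

We bend $A$ twice. First, Lemma \ref{lem_fat} (i) for the ray $(-\infty,0]$ provides rays $\rho_i$ in $T_H$. Let $\varphi_i\colon A\to X$ be the identity on $H\times(-\infty,0]$ and let it send $(p,s)$ to $(p,\rho_i(s))$ for $s\geq0$. This is an isometry onto an apartment. By Lemma \ref{lem_star}, the points $y_i=\varphi_i(y)$ converge weakly to $x$.

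The wall $\varphi_i(H')$ shares an open subset with $H'$, so it is fat. We apply the same construction to this wall and the half-apartment $\varphi_i(A')$. This gives isometric embeddings $\varphi_{ij}\colon A\to X$ that agree with $\varphi_i$ on $A'$. Since $[y,z]$ is orthogonal to $H'$, the points $z_{ij}=\varphi_{ij}(z)$ converge weakly to $y_i$ as $j\to\infty$.

Every $\varphi_{ij}$ fixes $x'$. So the segment $[x',z_{ij}]$ has length $1+rc$, and its point at distance $\delta$ from $x'$ is $(x',\rho_i(\delta))$. By Lemma \ref{lem_star} we have $z_{i,j(i)}\wto x'$ for any choice of $j(i)$. Since $x\neq x'$, we conclude by Lemma \ref{lem_double}.
\end{proof}

\begin{proposition}\label{prop_classification}
If no apartment contains two oblique fat walls, then $X$ is locally compact or semi-finite.
\end{proposition}

\begin{proof}
Since $W$ is irreducible of rank at least two, it has oblique mirrors. This rules out case (III). Suppose that $X$ is not locally compact, and let $H$ be a fat wall in an apartment $A$. Let $o\in H$ be the apex in case (I) and a special vertex in case (II). Such a vertex exists, because every root takes all integer values on the coweight lattice. The link of $o$ is a thick spherical building of type $W$, so its panels of a given type all have the same thickness. If we let $W$ act on $A$ with origin $o$, then all walls in the orbit $W\cdot H$ are therefore fat.

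By assumption these walls are pairwise orthogonal. As $W$ is irreducible, they are the coordinate hyperplanes of an orthonormal basis. Hence $W$ consists of signed permutations and contains all sign changes. Its image in the symmetric group is transitive and generated by transpositions, so $W$ is the full group of signed permutations. Any two panels lie in a common apartment, and the mirrors $x_i=\pm x_j$ form a single orbit. It follows that no wall of $X$ in this class of directions is fat. Indeed, for $n=2$ such a wall is oblique to both coordinate directions, and for $n\geq3$ its orbit contains oblique walls.

For $n=2$ this says that $X$ is semi-finite. For $n\geq3$ the link of $o$ is an infinite thick polar space of rank $n$ whose projective planes are finite. By Tits' classification \cite[Chapters 8 and 9]{Tit74}, a thick polar space of rank $n\geq3$ with finite planes comes from a non-degenerate sesquilinear or pseudo-quadratic form of Witt index $n$ over a finite field. Such a form has dimension at most $2n+2$, so the polar space is finite. This is a contradiction.
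\end{proof}

\subsection{The semi-finite case}
Here we separate points using a Finsler metric of $\ell^1$-type. The description of such metrics by Busemann functions is standard, see e.g.\ \cite{KaL18}.

\begin{proposition}\label{prop_semifinite}
If $X$ is semi-finite, then its weak topology is Hausdorff.
\end{proposition}

\begin{proof}
The space of directions $\Sigma_z$ at $z\in X$ is a generalized quadrangle, not necessarily thick \cite[Section 4.4]{KL97}. That is, it is a bipartite graph of diameter $4$ and girth $8$ without vertices of valence one, and its edges have length $\pi/4$. Its vertices are the directions along walls. We call them \emph{lines} if they belong to the class without fat walls, and \emph{points} otherwise. Every line has finitely many neighbors.

For $a\neq b$ in $X$ let $\theta(a,b)\in[0,\pi/4]$ be the angle between $[a,b]$ and the nearest line of $\Sigma_a$. It can be read off in any apartment containing $[a,b]$. We set $N(a,b)=d(a,b)\cos\theta(a,b)$ and $N(a,a)=0$. Let $\xi\in\partial X$ be the end of a ray whose direction is a line. Then the same holds for all rays ending at $\xi$. By the first variation formula, the Busemann function $b_\xi$ decreases along $[a,b]$ at rate at most $\cos\theta(a,b)$. Hence
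\begin{equation}\label{eq_finsler}
b_\xi(a)-b_\xi(b)\leq N(a,b),
\end{equation}
with equality for a suitable $\xi$ in the boundary of an apartment through $a$ and $b$. So $N$ is a metric, and $d/\sqrt2\leq N\leq d$.

\smallskip
\emph{Claim:} If $z_m\wto z$, then $N(p,z_m)-N(z,z_m)\to N(p,z)$ for every $p\in X$.

By the triangle inequality we only need a lower bound. We may pass to subsequences and assume that $p\neq z$ and that $d(z,z_m)$ is bounded away from $0$. Let $\eta\in\Sigma_z$ be a line nearest to the direction of $p$. The direction $\zeta_m$ of $z_m$ lies on an edge of $\Sigma_z$, say between the point $P_m$ and the line $L_m$. For every fixed direction $Q\in\Sigma_z$ we have
\begin{equation}\label{eq_angle}
\liminf_{m\to\infty}\angle(\zeta_m,Q)\geq\pi/2 .
\end{equation}
Indeed, a short segment from $z$ in direction $Q$ lies in a cell, hence in a common apartment with $z_m$, and the projections of $z_m$ to it converge to $z$.

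We first reduce to the case $\angle(L_m,\eta)=\pi$. Suppose that this fails for all $m$. Then $L_m$ is adjacent to one of the finitely many neighbors of $\eta$, and we may assume that it is always the same neighbor $Q$. Since $\angle(\zeta_m,Q)\leq\pi/2-\angle(\zeta_m,P_m)$, inequality \eqref{eq_angle} gives $\angle(\zeta_m,P_m)\to0$. Applied to all neighbors of $\eta$, it also shows that $P_m$ is not adjacent to $\eta$ for large $m$. So $P_m$ is at graph distance $3$ from $\eta$, and all but one of its neighbors are opposite to $\eta$. Rotating $z_m$ about $z$ in an apartment, we move it by a distance tending to $0$ and achieve $\zeta_m=P_m$. We then replace $L_m$ by a neighbor of $P_m$ opposite to $\eta$.

Now take an apartment that contains $z_m$ and a chamber at $z$ to which the edge $P_mL_m$ is tangent. Let $\xi$ be the end of the ray from $z$ in direction $L_m$ in this apartment. Then $b_\xi(z)-b_\xi(z_m)=N(z,z_m)$. The direction of $p$ makes an angle of at least $\pi-\theta(z,p)$ with $L_m$, so convexity of $b_\xi$ gives $b_\xi(p)-b_\xi(z)\geq N(p,z)$. Adding these and using \eqref{eq_finsler}, we get $N(p,z_m)\geq N(p,z)+N(z,z_m)$. This proves the claim.

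\smallskip
By the claim, the function $N(p,\cdot)-N(q,\cdot)$ is continuous along weakly convergent sequences, and hence continuous for the weak topology. For $p\neq q$ it takes different values at $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_buildings}]
The weak topology of a locally compact Hadamard space is its metric topology. In a tree, the components of the complement of a point have closed convex complements, so they are open in both topologies, and they separate points. Together with Proposition \ref{prop_semifinite} and the weak continuity of projections, this shows that the condition is sufficient. If it fails for some factor, then Propositions \ref{prop_classification} and \ref{prop_oblique} give two distinct inseparable points in a ball of this factor. They remain inseparable under the inclusion of the factor as a fiber.
\end{proof}

\section{Examples: Spaces of norms and pinched Hilbert manifolds}\label{sec_examples}

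\subsection{Spaces of norms}
Let $K$ be a spherically complete non-Archimedean field, where we allow the trivial absolute value. Every ultrametric norm on $K^n$ has the form
\[
\Big\|\sum_l x_lf_l\Big\|_{\mathbf f,a}=\max_l|x_l|\,e^{-a_l}
\]
for a basis $\mathbf f$ and a vector $a\in\R^n$. The Euclidean metric in the coordinates $a$ makes the space of norms a complete Euclidean building. It is the product of $\R$ and an irreducible building of type $A_{n-1}$ (see \cite{GI63,Par00,BE21}).

\begin{corollary}
For $n\geq3$, the weak topology on the space of norms on $K^n$ is Hausdorff if and only if $K$ is a finite or a local field.
\end{corollary}

\begin{proof}
Cases (I), (II), and (III) correspond to a trivial, an infinite cyclic, and a dense value group. In the first two cases the chambers at a panel are parametrized by the projective line over the residue field. Now apply Lemma \ref{lem_fat} (iii) and Theorem \ref{main_buildings}.
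\end{proof}

\begin{example}
Let $n=3$, let $\mathbf e$ be the standard basis, and let $\lambda_1,\lambda_2,\ldots\in K$ be units of the valuation ring with distinct residues. For the walls $H=\{a_2=a_3\}$ and $H'=\{a_1=a_2\}$, the proof of Proposition \ref{prop_oblique} can be run with the norms $z_{ij}$ given by
\[
\mathbf f=(e_1,\ e_2+\lambda_ie_3+\lambda_je_1,\ e_3)\qquad\text{and}\qquad a=(\tfrac34,\tfrac54,0) .
\]
It shows that $\|\cdot\|_{\mathbf e,(1,\frac12,\frac12)}$ and $\|\cdot\|_{\mathbf e,(\frac34,\frac58,\frac58)}$ are inseparable.
\end{example}

\subsection{Pinched Hilbert manifolds}
For $\lambda>1$ we equip $M_\lambda=\R\times\ell^2\times\ell^2$ with the Riemannian metric
\[
dt^2+e^{-2t}|du|^2+e^{-2\lambda t}|dv|^2 .
\]
It is complete, and it is homogeneous under translations in $u$ and $v$ together with the maps $(t,u,v)\mapsto(t+s,e^su,e^{\lambda s}v)$. Every finite subset lies in an isometrically embedded submanifold $\R\times\R^p\times\R^p$. There the curvature operator is diagonal on the coordinate planes, with sectional curvatures $-1$, $-\lambda$, and $-\lambda^2$. So $M_\lambda$ is a Hadamard space with curvature in $[-\lambda^2,-1]$.

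\begin{proposition}
For every $\lambda>1$ there is a ball in $M_\lambda$ on which neither the weak nor the coconvex topology is Hausdorff.
\end{proposition}

\begin{proof}
The distance between $(t,u,v)$ and $(t',u',v')$ is a continuous function $\Delta(t,t',|u-u'|,|v-v'|)$. It is non-decreasing in the last two arguments, since shrinking $u$ or $v$ is $1$-Lipschitz. Let $\tau(t,a,b)$ be the minimizer of $\Delta(t,\cdot,a,b)$, i.e.\ the height of the projection to a vertical line. Let $(e_i)$ be the standard basis of $\ell^2$. As $i,j\to\infty$, the distance from $(t,u+ae_i,v+be_j)$ to $(t',u',v')$ tends to
\[
\Delta\Big(t,t',\sqrt{a^2+|u-u'|^2},\sqrt{b^2+|v-v'|^2}\Big).
\]
By Lemma \ref{lem_criterion}, these points converge weakly to $(\tau(t,a,b),u,v)$. If $a$ or $b$ vanishes, the projection takes place in a hyperbolic plane, and we find
\[
e^{2\tau(t,a,0)}=e^{2t}+a^2\qquad\text{and}\qquad e^{2\lambda\tau(t,0,b)}=e^{2\lambda t}+\lambda^2b^2 .
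\]
Consider $z_{ij}=(0,e_i,e_j/\lambda)$. Its two iterated weak limits are the points $(t,0,0)$ with $e^{2t}=2^{1/\lambda}+1$ and $e^{2t}=(2^\lambda+1)^{1/\lambda}$. They are different by the strict Minkowski inequality for the vectors $(1,1)$ and $(1,0)$. So one of them differs from the joint limit $(\tau(0,1,1/\lambda),0,0)$. We conclude by Lemma \ref{lem_double}, after exchanging $i$ and $j$ if necessary.
\end{proof}

\end{document}
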